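\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The compact extension property]
{The compact extension property in complete and $\sigma$-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuratowski asked whether a metrizable space into which all maps from compact sets can be extended is an absolute retract. Van Mill showed that in general it is not. We settle the question for each absolute Borel class. Every $\sigma$-compact space with the compact extension property is an $AR$. On the other hand, there is a separable completely metrizable space with this property which is not an $ANR$. Such a space can be chosen non-contractible, or both contractible and locally contractible. We also construct an admissible metric linear space which is an absolute Borel set and is not an $AR$.
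\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are metrizable and all maps are continuous. A space $X$ has the {\em compact extension property} (briefly, $X$ is a $CEP$-space) if for every space $Y$ and every compact set $A\subset Y$, each map $A\to X$ extends over $Y$, see \cite{cm}. It is enough to check this when $Y$ is the Hilbert cube $Q$. Every $AR$ is a $CEP$-space, and Kuratowski \cite{kur} asked whether the converse holds.

Van Mill \cite{vm} found a separable counterexample, using Taylor's cell-like map \cite{ta}, and van der Bijl and van Mill \cite{bm2} found a non-contractible one. They also proved in \cite{bm1} that a metric linear space is a $CEP$-space exactly when it is {\em admissible}, that is, when the inclusion of each compact subset is a uniform limit of maps into finite-dimensional linear subspaces. Another result of \cite{bm1}, combined with Cauty's example \cite{ca}, gives an admissible linear space which is not an $AR$. In the positive direction, Dobrowolski \cite{do} showed that a $\sigma$-compact {\em convex} $CEP$-space is an $AR$.

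These results leave Kuratowski's question open for the spaces to which $ANR$ theory is usually applied. Is a $CEP$-space an $AR$ if it is $\sigma$-compact, if it is completely metrizable, or if it is an absolute Borel set? To our knowledge, none of these cases has been decided before.

In Section 2 we show that the answer is positive for $\sigma$-compact spaces, with no convexity or local contractibility assumed (Corollary 2.4). More generally, a map into a $CEP$-space extends from any separable closed set which is the union of a $\sigma$-compact set and a countable-dimensional set (Theorem 2.3). For linear spaces and $\sigma$-compact domains this was proved in \cite{bm1}.

In Section 3 we show that the answer is negative for complete spaces (Theorem 3.4). The example is the union of a locally finite polyhedron and the graph of a function on the Cantor set, and the only algebraic topology it needs is the no-retraction theorem. Since the $\sigma$-compact spaces and the separable complete spaces form the first additive and the first multiplicative absolute Borel class, the two results together decide the question for all these classes of separable spaces. As in \cite{vm}, the plan is to thin out the singular part of a non-$ANR$ until compact sets no longer detect the obstruction. We do this with a classical diagonal construction from dimension theory, which produces a $G_\delta$-set.

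The same method gives a complete $CEP$-space which is not contractible (Proposition 3.5). In Section 4 we construct a complete $CEP$-space which is contractible and locally contractible but not an $ANR$ (Theorem 4.2), and a linear example which is an absolute $G_{\delta\sigma}$-set (Theorem 4.3). We do not know whether an admissible {\em complete} metric linear space must be an $AR$.

\section{$\sigma$-compact $CEP$-spaces}

In this section $X$ is a $CEP$-space, embedded as a closed subset of a normed space $W$, see \cite{ae}. We call a set $M\subset X$ {\em tame} if for every open cover $\mathcal U$ of $W$ there are an open set $O\subset W$ containing $M$ and an open cover $\mathcal V$ of $W$ with the following property:
\begin{itemize}
\item[(T)] If $S\subset O$ is compact, $S_0\subset S$ is closed and $g\colon S_0\to X$ is $\mathcal V$-close to the inclusion, then $g$ extends to a map $S\to X$ which is $\mathcal U$-close to the inclusion.
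\end{itemize}

\begin{lem}
Compact subsets of $X$ and separable zero-dimensional subsets of $X$ are tame.
\end{lem}

\begin{proof}
Let $M$ be compact. Choose $\epsilon>0$ such that each ball $B(x,2\epsilon)$, $x\in M$, lies in a member of $\mathcal U$. It suffices to find $\delta\in(0,\epsilon)$ with this property: if $S\subset B(M,\delta)$ is compact, $S_0\subset S$ is closed and $g\colon S_0\to X$ moves points by less than $\delta$, then $g$ has an extension $S\to X$ moving points by less than $\epsilon$.

Suppose there is no such $\delta$, and for all large $n$ take a counterexample $(S^n,S^n_0,g_n)$ for $\delta=1/n$. The subsets
$$T=(M\times\{0\})\cup\bigcup_n S^n\times\{1/n\},\qquad T_0=(M\times\{0\})\cup\bigcup_n S_0^n\times\{1/n\}$$
of $W\times[0,1]$ are compact. The identity of $M$ and the maps $g_n$ define a map $T_0\to X$, which extends to a map $h\colon T\to X$. The continuous function $\|h(w,t)-w\|$ vanishes on $M\times\{0\}$. Hence it is less than $\epsilon$ on $S^n\times\{1/n\}$ for large $n$, a contradiction.

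Now let $M$ be separable and zero-dimensional. For $x\in X$ choose $U_x\in\mathcal U$ containing $x$. There is an open neighborhood $G_x\subset U_x$ of $x$ in $W$ such that every map from a closed subset of a compactum into $G_x\cap X$ extends to a map of that compactum into $U_x\cap X$. Indeed, otherwise take a counterexample for each small ball $B(x,1/n)$, form the one-point compactification of the disjoint sum of these compacta, and send the added point to $x$. An extension over the compactification takes all but finitely many summands into $U_x$, a contradiction.

Let $\mathcal V$ be an open star-refinement of $\{G_x:x\in X\}\cup\{W\setminus X\}$. Cover $M$ by pairwise disjoint open sets $O_i\subset W$, each meeting $M$ and contained in a member of $\mathcal V$, and put $O=\bigcup O_i$. Let $S$, $S_0$ and $g$ be as in (T). Then $S$ is the union of finitely many disjoint compact sets $S\cap O_i$. The star of $O_i$ with respect to $\mathcal V$ meets $X$, so it lies in some $G_x$, and it contains $g(S_0\cap O_i)$. Therefore $g|S_0\cap O_i$ extends to a map $S\cap O_i\to U_x\cap X$. Since $O_i\subset U_x$, these extensions together satisfy (T).
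\end{proof}

The downward induction in the next lemma is modelled on the extension theorems of Haver \cite{ha} and Gresham \cite{gr}.

\begin{lem}
For any tame sets $M_1,M_2,\dots$ there are open sets $O_n\subset W$ with $M_n\subset O_n$ such that the following holds. Let $S\subset W$ be compact, and let $S_0\subset S\cap X$ and $S_n\subset S\cap O_n$, $1\leq n\leq m$, be compact. Then there is a map $r\colon S\to X$ which is the identity on $S_0$ and satisfies $\|r(w)-w\|\leq 1/n$ for $w\in S_n$, $1\leq n\leq m$.
\end{lem}

\begin{proof}
Let $\mathcal U_1$ be an open cover of $W$ of mesh at most $1$. Given $\mathcal U_n$, take $O_n$ and $\mathcal V_n$ satisfying (T) for $M_n$ and $\mathcal U_n$. Let $\mathcal U_{n+1}$ be an open cover of mesh at most $1/(n+1)$ refining both $\mathcal U_n$ and $\mathcal V_n$.

Given $S,S_0,\dots,S_m$, put $T_{m+1}=S_0$ and $T_n=S_n\cup T_{n+1}$ for $1\leq n\leq m$. We construct maps $r_n\colon T_n\to X$, $\mathcal U_n$-close to the inclusion, by downward induction. Let $r_{m+1}$ be the inclusion. If $r_{n+1}$ is defined, then (T) extends $r_{n+1}|S_n\cap T_{n+1}$ over $S_n$, and this extension together with $r_{n+1}$ gives $r_n$. Finally, since $X$ is a $CEP$-space, $r_1$ extends to a map $r\colon S\to X$. It agrees with $r_n$ on $S_n$.
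\end{proof}

We can now prove the main result of this section.

\begin{thm}
Let $A$ be a separable closed subset of a space $Y$, and suppose $A$ is a countable union of sets each of which is compact or zero-dimensional. Then every map $f$ from $A$ into a $CEP$-space $X$ extends over $Y$.
\end{thm}

\begin{proof}
Assume $A\neq\varnothing$ and embed $A$ in $Q$. The product $X\times Q$ is a $CEP$-space, and it suffices to extend the map $a\mapsto(f(a),a)$. So we may assume that $f$ is an embedding. By Lemma 2.1, $f(A)=\bigcup M_n$ with all $M_n$ tame. We list each of these sets infinitely often and take the sets $O_n$ from Lemma 2.2.

Let $Y_0=(A\times\{0\})\cup(Q\times(0,1])$ and identify $A$ with $A\times\{0\}$. If $e\colon Y\to Q$ extends the embedding of $A$, then $y\mapsto(e(y),\min\{1,\dist(y,A)\})$ maps $Y$ into $Y_0$ and is the identity on $A$. Hence it is enough to extend $f$ over $Y_0$.

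\smallskip
\textit{Claim $1$. Let $L_i=Q\times[s_i,t_i]$, $i\geq1$, where $0<t_{i+1}<s_i<t_i\leq1$ and $t_i\to0$. If $D\subset Y_0$ is closed and contains $A$, then every map $h\colon D\to X$ extending $f$ extends over $D\cup\bigcup L_i$.}

\smallskip
By Dugundji's theorem, $h$ extends to a map $\varphi\colon Y_0\to W$. For each $i$ apply Lemma 2.2 to $S=\varphi(L_i)$, $S_0=\varphi(L_i\cap D)$ and
$$S_n=\{w\in\varphi(L_i):\dist(w,W\setminus O_n)\geq1/i\},\qquad 1\leq n\leq i.$$
We obtain maps $r_i\colon\varphi(L_i)\to X$. Put $\bar h=h$ on $D$ and $\bar h=r_i\circ\varphi$ on $L_i$. Then $\bar h$ is well defined, and it is continuous at all points outside $A$.

Suppose $y_j\in L_{i_j}$ and $y_j\to a\in A$. Then $i_j\to\infty$ and $\varphi(y_j)\to f(a)$. Take any $n$ with $f(a)\in M_n$. For large $j$ we have $i_j\geq n$ and $\dist(\varphi(y_j),W\setminus O_n)\geq1/i_j$, so $\|\bar h(y_j)-\varphi(y_j)\|\leq1/n$. As there are infinitely many such $n$, we get $\bar h(y_j)\to f(a)$. This proves the claim.

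\smallskip
Apply Claim 1 first to $D=A$ and the layers $Q\times[2^{-k-1},2^{-k}]$ with $k\geq0$ even. The union of $A$ and these layers is closed in $Y_0$. A second application, to this union and the layers with $k$ odd, extends $f$ over $Y_0$.
\end{proof}

Taking for $f$ the identity map, we obtain the following.

\begin{cor}
Every $\sigma$-compact $CEP$-space is an $AR$. The same holds for every separable $CEP$-space which is the union of a $\sigma$-compact set and a countable-dimensional set.
\end{cor}

\section{Complete $CEP$-spaces}

Let $I=[0,1]$ and let $C\subset I$ be the Cantor set. The next lemma is a form of the classical construction of totally disconnected complete spaces of large dimension, see \cite{rsw}, \cite{kul} and \cite[Section 3.9]{vm2}. We include the proof.

\begin{lem}
For every non-empty compactum $K$ there is a $G_\delta$-set $Z\subset C\times K$ such that:
\begin{itemize}
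\item[(i)] every compact subset of $Z$ is zero-dimensional;
\item[(ii)] every open subset of $C\times K$ containing $Z$ contains $\{c\}\times K$ for some $c\in C$.
\end{itemize}
\end{lem}

\begin{proof}
The compact subsets of $C\times K$ which project onto $C$ form a non-empty closed subset $\mathcal D$ of the hyperspace of $C\times K$. Take surjective maps $\alpha\colon C\to\mathcal D$ and $q\colon C\to K$. The set $H=\{(c,d)\in C\times C:(c,q(d))\in\alpha(c)\}$ is compact and all its vertical sections are non-empty. So the function $m(c)=\min\{d:(c,d)\in H\}$ is lower semicontinuous. Hence the preimages of open sets under $s=q\circ m$ are $F_\sigma$-sets.

Let $Z$ be the graph of $s$. Its complement is the union of the $F_\sigma$-sets $s^{-1}(K\setminus\overline V)\times V$, where $V$ runs through a countable base of $K$. Thus $Z$ is a $G_\delta$-set. Each compact subset of $Z$ projects homeomorphically into $C$, which gives (i). If an open set contains no $\{c\}\times K$, then its complement equals $\alpha(c)$ for some $c$, and so contains the point $(c,s(c))$ of $Z$. This gives (ii).
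\end{proof}

For such a set $Z$ we denote by $\pi\colon Z\to K$ the projection. If $K\subset Q$, we put $Z^*=(Z\times\{0\})\cup(C\times Q\times(0,1])$ and identify $Z$ with the closed subset $Z\times\{0\}$ of $Z^*$.

\begin{cor}
Let $K\subset Q$ and let $g$ be a map from $K$ into a metric space $(M,d)$. If $g\circ\pi$ extends over $Z^*$, then $g$ is a uniform limit of maps which extend over $Q$.
\end{cor}

\begin{proof}
Let $\Phi\colon Z^*\to M$ extend $g\circ\pi$ and let $\epsilon>0$. For each $z\in Z$ there are an open neighborhood $O_z$ of $z$ in $C\times K$ and $t_z\in(0,1]$ such that $d(\Phi(c,k,t),g(k))<\epsilon$ whenever $(c,k)\in O_z$ and $0<t\leq t_z$. By Lemma 3.1(ii), finitely many of the sets $O_z$ cover some $\{c\}\times K$. If $t$ is the least of the corresponding numbers $t_z$, then $\Phi(c,\cdot,t)\colon Q\to M$ is $\epsilon$-close to $g$ on $K$.
\end{proof}

We also need a way of recognizing $CEP$-spaces.

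\begin{pro}
Let $Z$ be a closed subset of a space $X$ such that all compact subsets of $Z$ are zero-dimensional and $N=X\setminus Z$ is an $AR$. Suppose every neighborhood $U$ of a point of $Z$ contains a neighborhood $V$ of that point such that $V\cap N$ is non-empty and contractible in $U\cap N$. Then $X$ is a $CEP$-space.
\end{pro}

\begin{proof}
Let $A\subset Q$ be compact, $g\colon A\to X$ a map and $L=g(A)\cap Z$. We may assume $L\neq\varnothing$. Say that $\delta$ {\em fits} $\epsilon$ if $0<\delta\leq\epsilon$ and, for every $z\in L$, each map from a closed subset of a compactum into $B(z,\delta)\cap N$ extends to a map of that compactum into $B(z,\epsilon)\cap N$. Open subsets of $N$ are $ANR$'s. So, by the hypothesis, the compactness of $L$ and the homotopy extension theorem, for every $\epsilon>0$ some $\delta$ fits $\epsilon$. Choose decreasing sequences $\{\eta_k\}$ and $\{\delta_k\}$ such that $\eta_k$ fits $2^{-k}$ and $\delta_k$ fits $\eta_k/2$.

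Let $\mathcal P_k$, $k\geq1$, be finite partitions of $L$ into non-empty clopen sets of diameter less than $\delta_k$, with $\mathcal P_{k+1}$ refining $\mathcal P_k$. The members of $\mathcal P_{k+1}$ contained in $\sigma\in\mathcal P_k$ are the {\em successors} of $\sigma$. For $\sigma\in\mathcal P_k$ choose $z_\sigma\in\sigma$ and a closed neighborhood $G_\sigma$ of $g^{-1}(\sigma)$ in $Q$ such that:
\begin{itemize}
\item the sets $G_\sigma$, $\sigma\in\mathcal P_k$, are pairwise disjoint;
\item $G_\tau\subset\Int G_\sigma$ for each successor $\tau$ of $\sigma$;
\item $G_\sigma$ lies within $2^{-k}$ of $g^{-1}(\sigma)$, and $g(A\cap G_\sigma)\subset B(z_\sigma,\delta_k)$.
\end{itemize}
Let $F_\sigma$ be the boundary of $G_\sigma$, and let $R_\sigma=G_\sigma\setminus\bigcup\Int G_\tau$, the union taken over the successors of $\sigma$. Both sets miss $g^{-1}(L)$, and the sets $F_\sigma$ are pairwise disjoint.

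For each $\sigma\in\mathcal P_k$, first extend $g|A\cap F_\sigma$ to a map $F_\sigma\to B(z_\sigma,\eta_k/2)\cap N$. The map is then defined on the closed subset of $R_\sigma$ consisting of $A\cap R_\sigma$, $F_\sigma$ and the sets $F_\tau$ for the successors $\tau$ of $\sigma$. Its values there lie in $B(z_\sigma,\eta_k)\cap N$, so it extends to a map $R_\sigma\to B(z_\sigma,2^{-k})\cap N$. Finally, using that $N$ is an $AR$, extend it over $Q\setminus\bigcup\{\Int G_\sigma:\sigma\in\mathcal P_1\}$.

The last set and the sets $R_\sigma$ form a locally finite closed cover of $Q\setminus g^{-1}(L)$, and they overlap only in the sets $F_\sigma$. So we have an extension $\bar g\colon Q\to X$ of $g$ which is continuous outside $g^{-1}(L)$. It is continuous at the points of $g^{-1}(L)$ too, because $\bar g(G_\sigma)\subset B(z_\sigma,2^{1-k})$ for $\sigma\in\mathcal P_k$.
\end{proof}

The polyhedron $P$ in the next proof comes from Borsuk's locally contractible compactum which is not an $ANR$ \cite[Chapter V]{bo}.

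\begin{thm}
There is a separable completely metrizable $CEP$-space which is not an $ANR$.
\end{thm}

\begin{proof}
Identify $I^n$ with $\{x\in Q:x_i=0\text{ for }i>n\}$. Let $\partial I^n$ be the set of $x\in I^n$ with $x_i\in\{0,1\}$ for some $i\leq n$. Consider the closed subsets
$$T=\bigcup_{n\geq1}I^n\times[n,n+1],\qquad P=\bigcup_{n\geq1}\big(I^n\times\{n\}\big)\cup\big(\partial I^n\times[n,n+1]\big)$$
of $Q\times[1,\infty)$. Take $Z\subset C\times Q$ from Lemma 3.1 and define, inside the compactum $\Omega=[0,2]\times Q\times[1,\infty]$,
$$N=([0,2]\times P)\cup(\{2\}\times T),\qquad X=N\cup(Z\times\{\infty\}).$$
The set $N$ is a locally finite polyhedron which deforms onto the contractible set $\{2\}\times T$, so it is an $AR$. Being the union of two $G_\delta$-subsets of $\Omega$, the space $X$ is completely metrizable.

To see that $X$ is a $CEP$-space, we check the local condition of Proposition 3.3. Each point of $Z\times\{\infty\}$ has a base of neighborhoods of the form
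$$V=\{(t,x,s)\in X:\ t\in J_0,\ x_i\in J_i\text{ for }i\leq m,\ s>m\},$$
where the $J_i$ are relatively open intervals, $J_0\subset[0,2)$, and $J_m$ is either $[0,1)$ or $(0,1]$. Let $e$ be the only point of $J_m\cap\{0,1\}$. If $(t,x,s)\in V\cap N$, then either $s$ is an integer $n>m$ and $x\in I^n$, or $n<s<n+1$ for some $n\geq m$ and $x\in\partial I^n$.

Moving $x_m$ linearly to $e$ preserves these conditions, since $x_m\in\{0,1\}$ implies $x_m=e$. Once $x_m=e$, they are also preserved by moving all $x_i$, $i>m$, linearly to $0$. Thus $V\cap N$ deforms in itself into its non-empty convex subset
$$J_0\times\big(J_1\times\dots\times J_{m-1}\times\{e\}\times\{0\}\times\{0\}\times\cdots\big)\times(m,\infty).$$
So $V\cap N$ is contractible, and $X$ is a $CEP$-space.

Suppose $X$ is an $ANR$. It is closed in $G=X\cup([0,2]\times Q\times[1,\infty))$, so there is a retraction $r$ of a neighborhood of $X$ in $G$ onto $X$. Let $X'=\{(t,x,s)\in X:t<2\}$. Choose an open set $O\subset\Omega$ containing $Z\times\{\infty\}$ such that $r$ is defined on $O\cap G$ and maps it into $X'$. By Lemma 3.1(ii) and compactness, $\{c\}\times Q\times[n,\infty]\subset O$ for some $c\in C$ and some $n$.

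Hence $r$ maps the cell $\Delta=\{c\}\times I^n\times[n,n+1]$ into $X'$. It fixes the boundary $\partial\Delta$, because $\partial\Delta\subset X$. On the other hand,
$$(t,x,s)\mapsto\big(c,\,(x_1,\dots,x_n,0,0,\dots),\,\min\{\max\{s,n\},n+1\}\big)$$
is a retraction of $X'$ onto $\partial\Delta$. The composition retracts $\Delta$ onto its boundary, which is impossible.
\end{proof}

A different choice of $K$ gives a complete version of the example in \cite{bm2}.

\begin{pro}
There is a separable completely metrizable $CEP$-space which is not contractible.
\end{pro}

\begin{proof}
By Keesling \cite{ke}, there is a cell-like map $f$ of $Q$ onto a non-movable compactum $K$. Since $K$ has non-trivial shape, it admits an essential map $g$ into a compact polyhedron. Let $M=K\cup(Q\times(0,1])$ be the mapping cylinder of $f$, take $Z\subset C\times K$ from Lemma 3.1, and put
$$N=I\times Q\times(0,1],\qquad X=Z\cup N\subset I\times M.$$
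Then $X$ is a $G_\delta$-subset of the compactum $I\times M$.

A point $(c,k)\in Z$ has a base of neighborhoods whose traces on $N$ are the sets $J\times f^{-1}(U)\times(0,t)$, where $J$ is an interval and $U$ is a neighborhood of $k$. As $f$ is cell-like, each such $U$ contains a neighborhood $V$ of $k$ with $f^{-1}(V)$ contractible in $f^{-1}(U)$. So $X$ is a $CEP$-space by Proposition 3.3.

The map $g\circ\pi$ extends over $X$, because $K$ is a retract of $M$. If $X$ were contractible, $g\circ\pi$ would be null-homotopic, and hence would extend over $Z^*$ (for any embedding $K\subset Q$). By Corollary 3.2, $g$ would then be a uniform limit of null-homotopic maps, and so null-homotopic.
\end{proof}

\section{Locally contractible $CEP$-spaces}

Cauty \cite{ca} constructed a $\sigma$-compact metric linear space which is not an $AR$. By \cite{do} and \cite{bm1}, it is not admissible. So it contains a compact set $K$ whose inclusion is not a uniform limit of maps into finite-dimensional linear subspaces. This remains true in the completion $E$ of Cauty's space, since a basis of a finite-dimensional subspace of $E$ can be moved slightly into any dense subspace.

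We fix $E$ and $K$, and an $F$-norm $\|\cdot\|_E$ with $\|\lambda x\|_E\leq\|x\|_E$ for $|\lambda|\leq1$. We also fix a set $Z\subset C\times K$ from Lemma 3.1, and regard $\pi$ as a map from $Z$ into $E$.

\begin{lem}
The map $\pi\colon Z\to E$ does not factor through an $AR$.
\end{lem}

\begin{proof}
Embed $K$ in $Q$. If $\pi$ factors through an $AR$, it extends over $Z^*$. By Corollary 3.2, the inclusion $K\to E$ is then a uniform limit of restrictions of maps $Q\to E$. But every map $Q\to E$ is a uniform limit of maps into finite-dimensional linear subspaces: compose it with the projection onto $I^n$ for large $n$, and then interpolate linearly on a fine triangulation of $I^n$. This contradicts the choice of $K$.
\end{proof}

\begin{thm}
There is a separable completely metrizable $CEP$-space which is contractible and locally contractible, but is not an $ANR$.
\end{thm}

\begin{proof}
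Take a bounded complete metric on $Z$ which dominates $\|\pi(z)-\pi(z')\|_E$. Embed $Z$ isometrically in a separable Banach space $(B,\|\cdot\|)$, and let $R=\sup\{\|z\|:z\in Z\}$.

Put $\mathcal V_0=\{Z\}$. For $n\geq1$ let $\mathcal V_n$ be a countable star-finite family of non-empty closed subsets of $Z$, of diameter at most $2^{-n}$, whose interiors cover $Z$. Such families exist because $Z$ is separable. Let $\mathcal V$ be the disjoint union of the $\mathcal V_n$, and write $\ell(V)=n$ for $V\in\mathcal V_n$. Choose points $p_V\in V$ and define
$$\varphi_V(t)=2^{-\ell(V)}|t|+\sup\{\|t(\pi(z)-\pi(z'))\|_E:z,z'\in V\},\qquad t\in\mathbb R.$$
Each $\varphi_V$ is continuous, subadditive and non-decreasing in $|t|$. Moreover, $\varphi_V(t)\leq2^{1-\ell(V)}$ if $|t|\leq1$ and $\ell(V)\geq1$. So
$$G=\Big\{a\in\mathbb R^{\mathcal V}:|a|=\sum_V\varphi_V(a_V)<\infty\Big\}$$
is a separable complete metric linear space. For finite $\mathcal A\subset\mathcal V$ let $|a|_{\mathcal A}=\sum_{V\notin\mathcal A}\varphi_V(a_V)$. As $\mathcal A$ increases, $|a|_{\mathcal A}\to0$ uniformly on compact subsets of $G$. We give $B\times G$ the $F$-norm $\|b\|+|a|$.

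Let $X$ consist of all $x=(b,a)\in B\times G$ such that $a_V\geq0$ for all $V$, the number $a_\infty=1-\sum a_V$ is non-negative, and there is $z\in Z$ with
$$z\in V\ \text{ whenever }a_V>0,\qquad b=a_\infty z+\sum_V a_Vp_V.$$
Any such $z$ is called a {\em label} of $x$. The points of $X$ with a given label form a convex set. If $e_V$ is the unit vector of $G$ corresponding to $V$, then $[V]=(p_V,e_V)$ belongs to $X$ and its labels are the points of $V$. In particular, $X$ contracts along segments to $[Z]$.

The functions
$$m_n(x)=1-\sum_{\ell(V)\leq n}a_V,\qquad b_n(x)=b-\sum_{\ell(V)\leq n}a_Vp_V$$
are continuous on $B\times G$, since $\sum_{\ell(V)\leq n}|a_V|\leq2^n|a|$. For $x\in X$ and any label $z$ of $x$ we have
\begin{equation}\label{label}
\|b_n(x)-m_n(x)z\|\leq2^{-n}m_n(x).
\end{equation}
Call $x\in X$ {\em finite} if $m_n(x)=0$ for some $n$. Then $\supp a$ is finite and $x=\sum a_V[V]$. If $x$ is not finite, then \eqref{label} shows that its label is unique.

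\smallskip
\textit{Claim $2$. Let $x_j\in X$ have labels $z_j$ and converge to $x=(b,a)\in B\times G$. Then $x\in X$, and either $x$ is finite or $z_j$ converges to the label of $x$.}

\smallskip
Clearly $a_V\geq0$ and $\sum a_V\leq1$, and each $V\in\supp a$ contains $z_j$ for large $j$. Suppose $m_n(x)>0$ for all $n$. By \eqref{label}, $\limsup_j\|z_j-b_n(x)/m_n(x)\|\leq2^{-n}$ for every $n$. So $z_j$ converges to some $z\in Z$, which lies in every $V\in\supp a$. Letting first $j$ and then $n$ tend to infinity in \eqref{label}, we get $b-\sum a_Vp_V=a_\infty z$. Thus $x\in X$ and $z$ is its label.

Suppose $m_n(x)=0$ for some $n$. Then $b_n(x)=0$ by \eqref{label}, and $a_V=0$ for $\ell(V)>n$. Any two members of $\supp a$ meet, so $\supp a$ is finite by star-finiteness. Hence $x$ is a finite point of $X$, with label $z_j$ for large $j$. This proves the claim. In particular, $X$ is separable and complete.

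\smallskip
\textit{Claim $3$. $X$ is locally contractible.}

\smallskip
Let $x=(b,a)\in X$ have label $z$, and let $\epsilon>0$. If $x$ is finite, put $\mathcal A=\supp a$ and take any $U\in\mathcal A$. Otherwise take a large $n$, put $\mathcal A=\{V\in\supp a:\ell(V)\leq n\}$ and choose $U\in\mathcal V_n$ with $z\in\Int U$. For $x'=(b',a')\in X$ let
$$r(x')=\sum_{V\in\mathcal A}a'_V[V]+\Big(1-\sum_{V\in\mathcal A}a'_V\Big)[U].$$
This is a map of $X$ into a simplex whose points all have label $z$. In the first case $r(x)=x$. In the second case the distance from $x$ to $r(x)$ is at most $2^{2-n}+|a|_{\mathcal A}$, which is less than $\epsilon$ for large $n$.

If $x'$ is near $x$, then $a'_V>0$ for $V\in\mathcal A$. Together with Claim 2, this shows that every label of $x'$ lies in $U$ and in all $V\in\mathcal A$, and hence is a label of $r(x')$. So the segments from $x'$ to $r(x')$ and from $r(x')$ to $r(x)$ lie in $X$. They contract a small neighborhood of $x$ inside the $2\epsilon$-ball about $x$.

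\smallskip
\textit{Claim $4$. For every compact $D\subset X$ and $\epsilon>0$ there is a map $g\colon D\to X$, $\epsilon$-close to the inclusion, such that $g(D)$ lies in the convex hull of finitely many points $[V]$ and every label of $x\in D$ is a label of $g(x)$.}

\smallskip
Fix $n\geq1$ and $\delta>0$. The compact sets $\{x\in D:m_k(x)\geq\delta\}$ decrease with $k$. Their intersection $D_0$ contains no finite point. By Claim 2, the labels of the points of $D_0$ form a compact subset of $Z$, and this set is zero-dimensional. Cover it by pairwise disjoint open sets $O_1,\dots,O_q\subset Z$ such that each $O_i$ lies in some $U_i\in\mathcal V_n$.

Let $D_i$ be the interior in $D$ of the set of points all of whose labels lie in $O_i$. The sets $D_1,\dots,D_q$ are disjoint, and they cover $D_0$ by Claim 2. By compactness we can choose $k\geq n$, and then a finite $\mathcal A\subset\mathcal V_0\cup\dots\cup\mathcal V_k$, such that for all $x=(b,a)\in D$:
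\begin{itemize}
\item if $m_k(x)\geq\delta$, then $x\in D_1\cup\dots\cup D_q$;
\item $|a|_{\mathcal A}\leq\delta$ and $\sum\{a_V:\ell(V)\leq k,\ V\notin\mathcal A\}\leq\delta$.
\end{itemize}
Put $\lambda(x)=\max\{m_k(x)-\delta,0\}$ and $\kappa(x)=1-\lambda(x)-\sum_{V\in\mathcal A}a_V$, so that $0\leq\kappa(x)\leq2\delta$. Define
$$g(x)=\sum_{V\in\mathcal A}a_V[V]+\lambda(x)[U_i]+\kappa(x)[Z],$$
where $i$ is determined by $x\in D_i$ when $\lambda(x)>0$. Then $g$ is continuous and every label of $x$ is a label of $g(x)$. By \eqref{label}, the $B$-coordinates of $x$ and $g(x)$ differ by at most $4R\delta+2^{1-n}$. The $G$-coordinates differ by at most $\delta+2^{1-n}+\varphi_Z(2\delta)$. For large $n$ and small $\delta$ the sum of these bounds is less than $\epsilon$, which proves the claim.

\smallskip
Next we show that $X$ is a $CEP$-space. Let $A\subset Q$ be compact and non-empty, and let $f\colon A\to X$ be a map. Take $g_j$ from Claim 4 for $D=f(A)$ and $\epsilon=1/j$. Define $H$ on $A\times(0,1]$ by $H(y,1/j)=g_j(f(y))$ and by linear interpolation in the second variable. Since $g_j(f(y))$ and $g_{j+1}(f(y))$ have a common label, $H$ maps into $X$. Also, $H(\cdot,t)\to f$ uniformly as $t\to0$.

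There are compact polyhedra $P_1\subset P_2\subset\dots\subset X$ with vertices among the points $[V]$ such that $H(A\times J_j)\subset P_j$, where $J_j=[1/(j+1),1/j]$. So $(y,t)\mapsto(H(y,t),t)$ maps $A\times(0,1]$ into the locally finite polyhedron $\bigcup P_j\times J_j$. Therefore $H$ extends to a map $\overline H\colon O\to X$, where $O$ is a neighborhood of $A\times(0,1]$ in $Q\times(0,1]$.

Choose numbers $\gamma_j$, strictly decreasing to $0$, with this property: if $t\in J_j$, $y\in Q$, $y'\in A$ and $\dist(y,y')\leq\gamma_j$, then $(y,t)\in O$ and $\overline H(y,t)$ is within $1/j$ of $H(y',t)$. Let $\theta\colon[0,\gamma_1]\to I$ be a homeomorphism with $\theta(\gamma_j)=1/j$. The formula
$$y\mapsto\overline H\big(y,\theta(\dist(y,A))\big),\qquad 0<\dist(y,A)\leq\gamma_1,$$
extends $f$ continuously over a neighborhood of $A$. Since $X$ is contractible, $f$ extends over $Q$.

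It remains to show that $X$ is not an $ANR$. For $x=(b,a)\in X$ with label $z$, put
$$\beta(x)=\pi(z)+\sum_V a_V\big(\pi(p_V)-\pi(z)\big)\in E.$$
The series converges, because its terms have $F$-norm at most $\varphi_V(a_V)$. The sum does not depend on the label, since it equals $\sum a_V\pi(p_V)$ when $x$ is finite. For every finite $\mathcal A\subset\mathcal V$,
\begin{equation}\label{beta}
\Big\|\beta(x)-\sum_{V\in\mathcal A}a_V\pi(p_V)-\Big(1-\sum_{V\in\mathcal A}a_V\Big)\pi(z)\Big\|_E\leq|a|_{\mathcal A}.
\end{equation}

Let $x_j\to x$ in $X$, with labels $z_j$. For large $\mathcal A$ the right side of \eqref{beta} is uniformly small along this sequence. If $x$ is not finite, then $z_j\to z$ by Claim 2. If $x$ is finite and $\mathcal A\supset\supp a$, then the coefficient of $\pi(z_j)$ in \eqref{beta} tends to $0$, while $\pi(z_j)$ stays in the compact set $K$. In both cases $\beta(x_j)\to\beta(x)$, so $\beta$ is continuous.

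The map $z\mapsto(z,0)$ sends $Z$ into $X$, and $\beta(z,0)=\pi(z)$. By Lemma 4.1, $X$ is not an $AR$. Being contractible, it is not an $ANR$.
\end{proof}

We finish with a Borel version of the linear example from \cite{bm1}.

\begin{thm}
There is a separable admissible metric linear space which is a countable union of closed completely metrizable subspaces and is not an $AR$.
\end{thm}

\begin{proof}
Let $e$ embed $C\times K$ as a linearly independent subset of a normed space $W$, see \cite{ae}. For $y=(c,k)\in C\times K$ put $\hat y=(k,e(y))\in E\times W$. For $M\subset Z$ let $L(M)$ be the linear span of $\{\hat y:y\in M\}$. The map $\pi$ factors through $L=L(Z)$, so $L$ is not an $AR$ by Lemma 4.1.

Let $\Delta_n$ be the compact space of tuples $(\lambda_1,\dots,\lambda_m,y_1,\dots,y_m)$, where $0\leq m\leq n$, $1/n\leq|\lambda_i|\leq n$, and the points $y_i\in C\times K$ are at mutual distances at least $1/n$. Let $\Delta_n(M)$ consist of the tuples with all $y_i\in M$. Define $s_n\colon\Delta_n\to E\times W$ as the sum $\sum\lambda_i\hat y_i$. By linear independence, $s_n$ is locally injective and $s_n^{-1}(L)=\Delta_n(Z)$. Hence
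$$L\cap s_n(\Delta_n)=s_n(\Delta_n)\setminus s_n\big(\Delta_n\setminus\Delta_n(Z)\big)$$
is a $G_\delta$-subset of a compactum. These sets are closed in $L$ and cover it.

Let $D\subset L$ be compact. Each $s_n^{-1}(D)$ is a compact subset of $\Delta_n(Z)$, so it lies in $\Delta_n(M_n)$ for some compact $M_n\subset Z$. We may take the $M_n$ increasing. Put $M=\bigcup M_n$. Then
$$D\subset L(M)=\bigcup_n s_n(\Delta_n(M_n)).$$
Since $M_n$ is zero-dimensional and $s_n$ is locally injective, each set in this union is a finite-dimensional compactum. By Haver's theorem \cite{ha}, a locally contractible space which is a countable union of finite-dimensional compacta is an $ANR$. So the linear space $L(M)$ is an $AR$. Thus every compact subset of $L$ lies in an $AR$ contained in $L$. Therefore $L$ is a $CEP$-space, and it is admissible by \cite{bm1}.
\end{proof}

\end{document}
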